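\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\h}{\mathrm{h}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\Ge}{\Gamma^{\mathrm{div}}_{\varepsilon}}

\begin{document}

\title[Multiplicative dependence: a short proof]
{A short proof of a finiteness theorem on multiplicative dependence
modulo approximate finitely generated groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
B\'erczes, Bugeaud, Gy\H{o}ry, Mello, Ostafe and Sha proved that pairwise
coprime polynomials, each with at least two distinct roots, take
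multiplicatively dependent values modulo an approximate finitely generated
group at only finitely many points of a number field. We give a short and
elementary proof, which also covers Sha's extension to rational functions.
The only arithmetic it assumes is the basic theory of the Weil height.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

Let $G$ be a set of non-zero algebraic numbers. Non-zero algebraic numbers
$\alpha_1,\ldots,\alpha_n$ are called \emph{multiplicatively dependent
modulo $G$} when
\[
\alpha_1^{k_1}\cdots\alpha_n^{k_n}\in G
\]
for some non-zero vector $(k_1,\ldots,k_n)\in\Z^n$.

Dependence modulo a finitely generated group was investigated in
\cite{BOSS} for points in an orbit of a rational function. In
\cite{BBGMOS} a finiteness theorem was obtained for values of polynomials,
with the group replaced by the set $\Ge$ of numbers lying close to its
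division group. Sha \cite{Sha} has recently extended this theorem to
rational functions.

The proofs in \cite{BBGMOS} and \cite{Sha} follow the same plan. They use
induction on $n$, separate cases according to integrality, and choose a basis
of a lattice of exponents in order to reduce to a fixed rational function.
They then invoke \cite[Theorem~1.2(a)]{BOSS}, which rests on the theorem of
Faltings; by \cite[Proposition~1.5]{KLSTYZ}, Siegel's theorem on integral
points can be used instead. They also need a description of the elements of
$\Ge$ in a number field, taken from \cite[Theorem~2.1]{OS}.

The purpose of this note is to show that none of this is required. The
exponents $k_i$ never have to be bounded or replaced. It is enough to know
three zeros or poles of the corresponding product of functions, and there
are only finitely many such triples.

\subsection{Notations}

We keep the notation of \cite{BBGMOS}:
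\begin{itemize}
\item $K$ denotes a number field, with algebraic closure $\Kb$, and
$\Gamma\subseteq K^*$ a finitely generated group.
\item $\h$ denotes the absolute logarithmic Weil height.
\item For $\varepsilon>0$, the set $\Ge$ consists of the products
$\delta\beta$ with $\delta,\beta\in\Kb^*$, where $\h(\beta)\le\varepsilon$
and $\delta^t\in\Gamma$ for some integer $t\ge1$.
\item For a finite place $v$ of $K$, we write $v(\cdot)$ for its valuation,
with value group $\Z$, and $\Nm(v)$ for the size of its residue field.
\item $S$ always stands for a finite set of places of $K$ that includes the
infinite ones, and $O_S^*=\{x\in K^*: v(x)=0 \text{ for all } v\notin S\}$.
\end{itemize}

The absolute values $\|\cdot\|_v$ of $K$ are normalised so that
$\h(x)=\sum_v\log\max\{1,\|x\|_v\}$. Thus
$\|x\|_v=\Nm(v)^{-v(x)/[K:\Q]}$ for finite $v$. For $x,y\in K^*$, the
product formula gives
\begin{equation}\label{eq:height}
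\h(x/y)=\sum_v\log\max\{\|x\|_v,\|y\|_v\},
\qquad
\h(x)=\frac12\sum_v\bigl|\log\|x\|_v\bigr|.
\end{equation}
We also use $\h(x^t)=|t|\,\h(x)$ for $x\in\Kb^*$ and $t\in\Z$, and
Northcott's theorem that $K$ has only finitely many elements of bounded
height; see \cite[Chapter~1]{BG}.

\subsection{Main results}

The first statement is the main theorem of \cite{BBGMOS}, where it is also
numbered Theorem~1.1.

\begin{theorem}\label{thm:poly}
Suppose that $f_1,\ldots,f_n\in K[X]$ are pairwise coprime and that every
$f_i$ has two or more distinct roots in $\Kb$. Let $\varepsilon>0$ be
arbitrary. Then the set of $\alpha\in K$ for which
$f_1(\alpha),\ldots,f_n(\alpha)$ are multiplicatively dependent modulo $\Ge$
is finite.
\end{theorem}

The same proof gives Sha's extension \cite[Theorem~1.1]{Sha}.

\begin{theorem}\label{thm:rat}
The conclusion of Theorem~\ref{thm:poly} holds for non-zero
$f_1,\ldots,f_n\in K(X)$, provided that for every non-zero
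$(k_1,\ldots,k_n)\in\Z^n$ at least three distinct points of $\PP^1(\Kb)$ are
zeros or poles of $f_1^{k_1}\cdots f_n^{k_n}$.
\end{theorem}

In \cite{Sha} the hypothesis appears in the equivalent form that no such
product is a power of a linear fractional function, constants included.

Our proof sends each $\alpha$ directly to a solution of
\begin{equation}\label{eq:unit}
x+y=1,\qquad x,y\in O_S^*,
\end{equation}
for one fixed $S$. That \eqref{eq:unit} has finitely many solutions is the
classical theorem of Siegel and Mahler. It follows from
Theorem~\ref{thm:poly} on taking $n=1$, $f_1=X(1-X)$ and $\Gamma=O_S^*$, so
every proof of Theorem~\ref{thm:poly} must either quote it or contain it.
In order to leave no difficulty inside a citation, we prove it in
Section~\ref{sec:unit}. A reader who accepts the classical theorem can omit
that section.

As its authors point out, the proof in \cite{BBGMOS} is ineffective. Ours
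becomes effective if Section~\ref{sec:unit} is replaced by Gy\H{o}ry's bound
for \eqref{eq:unit}.

\begin{corollary}\label{cor:eff}
In Theorems~\ref{thm:poly} and~\ref{thm:rat}, the height of $\alpha$ is
bounded by a constant that can be computed from $K$, $f_1,\ldots,f_n$,
$\varepsilon$ and generators of $\Gamma$.
\end{corollary}

Several ingredients come from earlier work. The passage to $S$-units is made
in \cite{BBGMOS,Sha}, as is the observation that coprime factors cannot
vanish together modulo a good prime. The relation \eqref{eq:siegel} below is
Siegel's identity, and a reduction to a unit equation for a single monic
polynomial is given in \cite{KLSTYZ}. Section~\ref{sec:unit} is a
qualitative version of the method of Beukers and Schlickewei \cite{BS} (see
also \cite[Section~5.2]{BG}), with a Wronskian argument in the manner of
Thue. Our contribution is the reduction in Section~\ref{sec:proofs}, which
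treats all exponent vectors at once, together with the direct proof of
Lemma~\ref{lem:S}.

\section{Preliminaries}

\subsection{On approximate groups and $S$-units}

\begin{lemma}\label{lem:S}
Suppose that $\Gamma\subseteq O_S^*$ and that $S$ contains the finitely many
finite places $v$ with $\log\Nm(v)\le[K:\Q]\,\varepsilon$. Then
$K^*\cap\Ge\subseteq O_S^*$.
\end{lemma}

\begin{proof}
Let $\gamma=\delta\beta\in K^*$ with $\delta^t\in\Gamma$, $t\ge1$ and
$\h(\beta)\le\varepsilon$, and let $v\notin S$. Then
$\beta^t=\gamma^t/\delta^t$ lies in $K^*$ and $v(\beta^t)=t\,v(\gamma)$.
Since $\beta^t$ and $\beta^{-t}$ have the same height,
\[
t\,|v(\gamma)|\,\frac{\log\Nm(v)}{[K:\Q]}
=\bigl|\log\|\beta^t\|_v\bigr|\le\h(\beta^t)\le t\varepsilon .
\]
Hence $|v(\gamma)|<1$, that is, $v(\gamma)=0$.
\end{proof}

\subsection{On the unit equation}\label{sec:unit}

The next inequality, a variant of one in \cite{BS}, says that a solution of
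$x+y=1$ cannot be close to a high power of another solution of large height.

\begin{lemma}\label{lem:pade}
Let $x,y,\xi,\eta\in K^*$ satisfy $x+y=\xi+\eta=1$. For an integer $N\ge1$,
put $a=\xi/x^{2N}$ and $b=\eta/y^{2N}$. Then
\[
(N-1)\,\h(x)\le\h(a)+\h(b)+10N .
\]
\end{lemma}

\begin{proof}
Define
\[
U(X)=\sum_{j=0}^{N}(-1)^j\binom{3N+1}{N-j}\binom{N+j}{j}X^{2N+1+j}
\]
and $V(X)=(-1)^NU(1-X)$. Differentiating term by term, we find
\[
U^{(N+1)}(X)=\frac{(3N+1)!}{(N!)^2}\,X^N(1-X)^N=-V^{(N+1)}(X),
\]
so $T=U+V$ has degree at most $N$.

The Wronskian $W=UV'-U'V=UT'-U'T$ is divisible by $X^{2N}(1-X)^{2N}$ and has
degree at most $4N$. It is non-zero, since otherwise $U$ would be a constant
multiple of $V$, and hence divisible by $X^{2N+1}(1-X)^{2N+1}$, although its
degree is $3N+1$. Thus $W$ vanishes only at $0$ and $1$, and $W(x)\ne0$.
We may therefore choose $i\in\{0,1\}$ with
\begin{equation}\label{eq:nonzero}
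\xi\,V^{(i)}(x)\ne\eta\,U^{(i)}(x).
\end{equation}

Write $U^{(i)}=X^{2N}P$, $V^{(i)}=(1-X)^{2N}Q$ and $T^{(i)}=R$. Then
$P,Q,R\in\Z[X]$ have degree at most $N+1$, and $Q(X)=\pm P(1-X)$. If $L$
denotes the sum of the absolute values of the coefficients, then
\begin{gather*}
L(P)\le(3N+1)\,2^{3N+1}2^{2N}\le2^{8N},\qquad
L(Q)\le2^{N+1}L(P)\le2^{10N},\\
L(R)\le L(P)+2^{2N}L(Q)\le2^{13N}.
\end{gather*}
We now have two linear equations for $x^{2N}$ and $y^{2N}$, namely
\[
a\,x^{2N}+b\,y^{2N}=1,\qquad P(x)\,x^{2N}+Q(x)\,y^{2N}=R(x).
\]
Their determinant is non-zero by \eqref{eq:nonzero}, so
\[
x^{2N}=\frac{Q(x)-bR(x)}{aQ(x)-bP(x)} .
\]
The numerator and denominator are integer polynomials in $x,a,b$, of degree
at most $N+1$ in $x$ and at most $1$ in each of $a$ and $b$, with
$L\le2^{14N}$. Applying the triangle inequality (ultrametric at the finite
places) in the first formula of \eqref{eq:height}, we get
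\[
2N\,\h(x)\le(N+1)\,\h(x)+\h(a)+\h(b)+14N\log2 .
\]
As $14\log 2<10$, the lemma follows.
\end{proof}

\begin{lemma}\label{lem:unit}
The equation \eqref{eq:unit} has only finitely many solutions.
\end{lemma}

\begin{proof}
Consider the homomorphism
\[
(O_S^*)^2\to\R^{2\#S},\qquad
(x,y)\mapsto(\log\|x\|_v,\ \log\|y\|_v)_{v\in S},
\]
and let $|\cdot|$ be half the $\ell^1$-norm. By \eqref{eq:height}, the image
of $(x,y)$ has norm $\h(x)+\h(y)$. Let $u$ and $u'$ be the images of two
solutions $(x,y)$ and $(\xi,\eta)$. Adding the inequality of
Lemma~\ref{lem:pade} to the one for $(y,x)$ and $(\eta,\xi)$ gives
\begin{equation}\label{eq:vec}
(N-1)\,|u|\le2\,|u'-2Nu|+20N\qquad(N\ge1).
\end{equation}

Suppose that there are infinitely many solutions. By Northcott's theorem and
the compactness of the unit sphere, their images include a sequence of
non-zero vectors $u_1,u_2,\ldots$ such that $|u_j|\to\infty$ and $u_j/|u_j|$
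tends to a limit $w$. Fix $i$, and use \eqref{eq:vec} with $u=u_i$, $u'=u_j$
and $N=\lceil|u_j|/(2|u_i|)\rceil$. As $j\to\infty$, we have $N\to\infty$
and $u_j/(2N|u_i|)\to w$. Dividing \eqref{eq:vec} by $N|u_i|$ and passing to
the limit, we obtain
\[
1\le4\,\Bigl|\,w-\frac{u_i}{|u_i|}\Bigr|+\frac{20}{|u_i|}.
\]
This is false for large $i$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Preliminary discussion}\label{sec:pre}

Polynomials as in Theorem~\ref{thm:poly} satisfy the hypothesis of
Theorem~\ref{thm:rat}. Indeed, if $k_i\ne0$, then by coprimality two
distinct roots of $f_i$ are both zeros or both poles of
$f_1^{k_1}\cdots f_n^{k_n}$. A non-constant rational function has both a
zero and a pole on $\PP^1(\Kb)$, which supplies a third point. So we work
under the hypothesis of Theorem~\ref{thm:rat}.

Let $z_1,\ldots,z_{m-1}$ be the distinct finite zeros and poles of the
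$f_i$, and let $z_m=\infty$. Passing to a finite extension of $K$ does not
change $\Ge$, so we may assume that $z_1,\ldots,z_{m-1}\in K$. Put
$\ell_j=X-z_j$ for $j<m$, and $\ell_m=1$. If $e_{ij}$ is the order of $f_i$
at $z_j$, then
\[
f_i=c_i\prod_{j=1}^m\ell_j^{e_{ij}},\qquad
c_i\in K^*,\qquad \sum_{j=1}^m e_{ij}=0 .
\]
Any two of the $\ell_j$ form a basis of the polynomials of degree at most
one. Hence, for distinct indices $p,q,r$, there are
$A_{pqr},B_{pqr}\in K^*$ with
\begin{equation}\label{eq:siegel}
A_{pqr}\,\ell_p+B_{pqr}\,\ell_q=\ell_r .
\end{equation}
Fix a set $S$ as in Lemma~\ref{lem:S}, large enough for all the $c_i$,
$A_{pqr}$ and $B_{pqr}$ to lie in $O_S^*$.

\subsection{Proof of Theorems~\ref{thm:poly} and~\ref{thm:rat}}
\label{sec:main}

Let $\alpha\in K$ be different from the $z_j$, and suppose that
$F(\alpha)\in\Ge$, where $F=f_1^{k_1}\cdots f_n^{k_n}$ and
$(k_1,\ldots,k_n)\ne0$. By Lemma~\ref{lem:S}, $F(\alpha)\in O_S^*$. The
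orders $e_j=\sum_i k_ie_{ij}$ of $F$ add up to zero, and by hypothesis there
are distinct indices $p,q,r$ with $e_pe_qe_r\ne0$.

Let $v\notin S$, and put $\mu=\min_j v(\ell_j(\alpha))$. At most one index
$j$ has $v(\ell_j(\alpha))>\mu$, because if two did, then by
\eqref{eq:siegel} all would. So the sum
\[
\sum_{j=1}^m e_j\bigl(v(\ell_j(\alpha))-\mu\bigr)=v(F(\alpha))=0
\]
has at most one non-zero term, and therefore has none. In particular,
\[
v(\ell_p(\alpha))=v(\ell_q(\alpha))=v(\ell_r(\alpha))=\mu .
\]
Since this holds for every $v\notin S$, the numbers
\begin{equation}\label{eq:xy}
x=A_{pqr}\,\frac{\ell_p(\alpha)}{\ell_r(\alpha)},\qquad
y=B_{pqr}\,\frac{\ell_q(\alpha)}{\ell_r(\alpha)}
\end{equation}
belong to $O_S^*$, and $x+y=1$ by \eqref{eq:siegel}.

Lemma~\ref{lem:unit} leaves finitely many possibilities for $x$, and there
are finitely many triples $(p,q,r)$. Together they determine $\alpha$, as
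$\ell_p/\ell_r$ has degree one. Hence there are only finitely many $\alpha$.
\qed

\subsection{Proof of Corollary~\ref{cor:eff}}

By a theorem of Gy\H{o}ry \cite{Gy}, every solution of \eqref{eq:unit}
satisfies $\h(x)\le C(K,S)$, where $C(K,S)$ is effectively computable. The
enlarged field $K$ and the set $S$ of Section~\ref{sec:pre} can be computed
from the given data. By \eqref{eq:xy}, $\alpha$ is the image of $x$ under
one of finitely many explicit linear fractional maps, so $\h(\alpha)$
exceeds $\h(x)$ by at most a computable constant. \qed

\end{document}
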